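\documentclass[prb,onecolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Exact fluctuation-dissipation temperature of a non-local operator in systems with bipartite eigenmode entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of response to fluctuations assigns a frequency-dependent temperature to each observable of a stationary state. After an integrable quench this temperature is known for operators that are linear or bilinear in the quasiparticles, while string operators have mostly been treated numerically. We obtain it exactly for the hard-core boson field after a superlattice potential of strength $\Delta$ is switched off. For a ground-state quench it equals $\Delta/2+1/(4\Delta)+O(\Delta^{-3})$ uniformly over all frequencies, and we give the frequency profile of the last term. The non-local operator is thus closer to equilibrium than the local ones, contrary to an earlier numerical conclusion. For every $\Delta$ and every initial temperature, the effective temperature has a high-frequency limit, which we compute together with its leading correction. Nevertheless, we prove that it is constant on an interval of frequencies only if the stationary state is a Gibbs state.
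\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in one dimension can be isolated well enough for their unitary relaxation to be observed~\cite{kinoshita,trotzky}. If the dynamics is integrable, the state reached at long times is described by a generalized Gibbs ensemble (GGE), which has one Lagrange multiplier for each conserved mode~\cite{rigol07}. Some quenches produce a GGE that is hard to tell from a thermal state. An example is the release of hard-core bosons from a deep superlattice~\cite{rigol06}, where the effect has been traced to strong entanglement between pairs of eigenmodes~\cite{chung}.

The fluctuation-dissipation theorem (FDT) gives a dynamical test of this apparent thermalization. Two-time functions also relax to their GGE values~\cite{essler}, and imposing the FDT on them defines a temperature for each observable and frequency~\cite{foini12}. For linear and bilinear fermion operators these fluctuation-dissipation relations (FDRs) are explicit, and they can be used to measure the Lagrange multipliers~\cite{foini17}. The method extends to density fluctuations of the interacting Bose gas at small momentum~\cite{denardis}. Much less is known for operators that carry a Jordan-Wigner string. Their relaxation can look thermal~\cite{rossini}, but their frequency-resolved temperatures have been obtained from numerical correlators~\cite{foini12,BI}.

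Bortolin and Iucci~\cite{BI} applied the test to the superlattice quench. They found that the temperatures of local operators approach $\Delta/2$ when the superlattice strength $\Delta$ is large. For the non-local operator $B=b+b^\dagger$, their data showed larger deviations, and they concluded that these survive as $\Delta\to\infty$. They also took the remaining frequency dependence as evidence against strict thermalization.

The correlator of $B$ is the transverse correlator of the XX chain, which has a long history in equilibrium. It is a Gaussian at infinite temperature~\cite{brandt}, and it has Fredholm determinant representations~\cite{mps,colomo}. These have been analyzed at long times~\cite{iiks} and at high temperature for fixed time~\cite{gks}. Related determinants have been studied out of equilibrium and for general occupations~\cite{granet,gkm,gamayun}. An FDR requires different information. It is a ratio of two Fourier transforms, both of which are extremely small at high frequency, so one needs relative errors that are uniform in frequency.

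In this work we obtain such estimates and derive three results for the inverse temperature $\beta_B(\omega)$ of the operator $B$.
\begin{enumerate}
\item For every quench, $\beta_B(\omega)=\beta_*+A/|\omega|+o(1/|\omega|)$ at high frequency, with explicit $\beta_*$ and $A$ [Eq.~\eqref{eq:high}].
\item For strong entanglement, $\beta_B(\omega)-\beta_*=O(\Delta^{-5})$ uniformly on the whole frequency axis, with an explicit leading term [Eq.~\eqref{eq:strong}]. The deviations reported in Ref.~\onlinecite{BI} therefore vanish in the stationary limit, and they vanish faster than the frequency dependence of the local temperatures.
\item If $\beta_B(\omega)$ is constant on any interval, the GGE is a Gibbs state (Sec.~\ref{sec:rigid}).
\end{enumerate}
The first and third results hold for a whole class of particle-hole symmetric GGEs. All three allow a finite initial temperature.

Section~\ref{sec:model} introduces the model and its stationary state. Section~\ref{sec:corr} treats the non-local correlator, first in time and then in frequency. Section~\ref{sec:fdr} derives the effective temperatures, and Sec.~\ref{sec:summary} summarizes the results.

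\section{The model}
\label{sec:model}

We consider hard-core bosons with Hamiltonians
\begin{equation}
H=\sum_j\big(b_j^\dagger b_{j+1}+\mathrm{h.c.}\big),\qquad
H_0=H+\Delta\sum_j(-1)^jb_j^\dagger b_j,\qquad \Delta>0 .
\end{equation}
The hopping sign of Ref.~\onlinecite{BI} is recovered by $b_j\to(-1)^jb_j$, which does not affect autocorrelations. The initial state is proportional to $e^{-H_0/T}$, or is the half-filled ground state if $T=0$, and it evolves with $H$. We take an open chain centered at the origin and let its length go to infinity first.

The Jordan-Wigner transformation $b_j=\prod_{l<j}(1-2f_l^\dagger f_l)f_j$ makes both Hamiltonians quadratic. We identify site $j$ with the function $z^j$ on the circle $z=e^{ik}$. A function $g$ on the circle also denotes the operator of multiplication by $g$. Its Fourier coefficients are $g_j$, and $\tilde g(k)=g(-k)$.

The one-particle form of $H$ is $\varepsilon=z+z^{-1}=2\cos k$. It anticommutes with $(-1)^j$, so the initial one-body density matrix is
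\[
\tfrac12\Big\{1-\big[\varepsilon+\Delta(-1)^j\big]E^{-1}\tanh(E/2T)\Big\},\qquad E=\sqrt{\varepsilon^2+\Delta^2}.
\]
The term proportional to $\Delta$ couples the modes $k$ and $k+\pi$. After a time $t_0$ it carries a phase $e^{\pm2i\varepsilon t_0}$, and its matrix elements tend to zero by the Riemann-Lebesgue lemma. The state therefore converges to the Gaussian state with occupations~\cite{chung}
\begin{equation}
n=\frac{1-m}{2}=\frac1{1+e^{\lambda}},\qquad
m=\tanh\frac\lambda2=\frac{\varepsilon}{E}\tanh\frac{E}{2T}.
\label{eq:m}
\end{equation}
At $T=0$ this gives $\lambda=2\arsinh(\varepsilon/\Delta)$.

Except in Sec.~\ref{sec:strong}, we use only that $m$ is a real analytic function with
\begin{equation}
m(-k)=m(k),\qquad m(k+\pi)=-m(k),\qquad \mu\equiv\max_k|m|<1 .
\label{eq:class}
\end{equation}
Then $\lambda$ has only odd harmonics, and $\ell=-\frac12\log(1-m^2)$ has only even ones. We define
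\begin{equation}
\beta_*=\lambda_1=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\lambda\cos k,\qquad
\theta_o=\sum_{j\ge3}\lambda_j\sin jk,\qquad
\theta_e=2\sum_{j\ge2}\ell_j\sin jk .
\label{eq:theta}
\end{equation}
The GGE is a Gibbs state if and only if $\theta_o=0$, and its inverse temperature is then $\beta_*$.

\section{Dynamic correlations}
\label{sec:corr}

We study $B=b_0+b_0^\dagger$, whose mean vanishes by particle number conservation. Its stationary autocorrelation and spectral function are
\begin{equation}
G(t)=\lim_{t_0\to\infty}\langle B(t+t_0)B(t_0)\rangle,\qquad
S(\omega)=\int dt\,e^{i\omega t}G(t).
\end{equation}
The symmetrized correlator and the response function follow from
$C_+(\omega)=[S(\omega)+S(-\omega)]/2$ and $\mathrm{Im}\,R(\omega)=[S(\omega)-S(-\omega)]/2$.

Let $P$ project on the sites $j\ge0$, and let $Q=1-P$ and $\Sigma=P-Q$. We use two standard facts about smooth functions $g$ and $\psi$. First, $Pz^jQ$ is a partial isometry of rank $j$ for $j\geq1$, so the trace norm obeys $\|PgQ\|_1\le\sum_{j\ge1}j|g_j|$. Second, Widom's identity~\cite{widom} states that
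\begin{equation}
\det\big[(Pe^{-\psi}P)(Pe^{\psi}P)\big]=\exp\sum_{j\ge1}j\,\psi_j\psi_{-j},
\label{eq:widom}
\end{equation}
where the determinant is taken on $\ran P$. The same identity holds with $Q$ in place of $P$.

\subsection{Time dependence}

Since $B^2=1$, we have $B(t)B=e^{iHt}e^{-iBHBt}$. The difference $BHB-H$ is local and quadratic in the fermions. Hence $B(t)B$ has a norm-convergent Dyson series and is a quasi-local fermion operator. The convergence found in Sec.~\ref{sec:model} then shows that $G(t)$ exists and equals the GGE average of $e^{iHt}e^{-iBHBt}$.

To evaluate it we use the splitting of the XX chain into two Ising chains~\cite{perkcapel}. With Majorana operators defined by $i^{-j}f_j=(\gamma_j+i\gamma_j')/2$,
\[
H=\frac i2\sum_j\big(\gamma_j\gamma_{j+1}+\gamma'_j\gamma'_{j+1}\big).
\]
By Eq.~\eqref{eq:class}, $\langle\gamma_j\gamma_l'\rangle=0$ in the GGE, and $\langle\gamma_j\gamma_l\rangle$ depends only on $j-l$. Conjugation by $B$ fixes $\gamma_j$ for $j\le0$ and $\gamma_j'$ for $j\le-1$, and it reverses all the others. It therefore changes the signs of the two bonds $\gamma_0\gamma_1$ and $\gamma'_{-1}\gamma'_0$.

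The shift $\gamma_j\to\gamma_{j-1}$, $\gamma_j'\to\gamma_j'$ preserves both $H$ and the GGE. It maps $BHB$ to the Hamiltonian in which the hopping between sites $-1$ and $0$ is reversed, whose one-particle form is $\Sigma\varepsilon\Sigma$. The trace formula for exponentials of quadratic operators~\cite{klich} now gives
\begin{equation}
G(t)=\det\big(1-n+n\,e^{\tau\varepsilon}\Sigma e^{-\tau\varepsilon}\Sigma\big),\qquad \tau=it .
\label{eq:klich}
\end{equation}
This is a Fredholm determinant and an entire function of $\tau$.

We next isolate the dependence on $\theta_o$, using Wiener-Hopf manipulations of the kind that prove the Borodin-Okounkov formula~\cite{basor}. Put $c=e^{-\tau\varepsilon}(1+e^\lambda)$ and $c_D=PcP+QcQ$. The operator in Eq.~\eqref{eq:klich} equals
\[
c^{-1}\big(e^{\lambda-\tau\varepsilon}+\Sigma e^{-\tau\varepsilon}\Sigma\big)
=c^{-1}\big(c_D+P\,mc\,Q+Q\,mc\,P\big).
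\]
The function $\psi=\log c=-\tau\varepsilon+\lambda/2+\ell+\log2$ is even in $k$. Write $c=c_+c_-$ with $\log c_\pm=\psi_0/2+\sum_{j\ge1}\psi_jz^{\pm j}$. The relations $Qc_+^{\pm1}P=Pc_-^{\pm1}Q=0$ show that $c_D$ is invertible, with
\[
(PcP)^{-1}=c_+^{-1}Pc_-^{-1}P,\qquad (QcQ)^{-1}=c_-^{-1}Qc_+^{-1}Q .
\]
The determinant thus splits into two factors. For the first, a Schur complement and Eq.~\eqref{eq:widom} give
\[
\det(c^{-1}c_D)=\det\big[(Pc^{-1}P)(PcP)\big]=\exp\sum_{j\ge1}j\psi_j^2 .
\]
For the second, a Schur complement followed by conjugation with $c_+$ on $\ran P$ gives
\[
\det\big[1-(PcP)^{-1}P\,mc\,Q\,(QcQ)^{-1}Q\,mc\,P\big]
=\det\Big(1-P\,m\frac{c_+}{c_-}\,Q\,m\frac{c_-}{c_+}\,P\Big).
\]
Only the coefficient $\psi_1=\beta_*/2-\tau\equiv u$ depends on time. We introduce an auxiliary real parameter $s$ and define
\begin{equation}
\phi=m\,e^{i(2u\sin k+\theta_e+s\theta_o)},\qquad
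F_s(u)=\det\big(1-P\phi\,Q\,\tilde\phi P\big).
\label{eq:F}
\end{equation}
Then
\begin{equation}
G(t)=\mathcal N\,e^{u^2}F_1(u),\qquad u=\frac{\beta_*}2-it,
\label{eq:G}
\end{equation}
where $\mathcal N=\exp\sum_{j\ge2}j\psi_j^2$ is a positive constant. For $m=0$ this is the known Gaussian $e^{-t^2}$.

For real $u$ we have $\tilde\phi=\bar\phi$ and $|\phi|\le\mu$, so $0<F_s(u)\le1$. The substitution $k\to k+\pi$ commutes with $P$. It reverses $m$, $\sin k$ and $\theta_o$ and preserves $\theta_e$. Hence
\begin{equation}
F_s(-u)=F_{-s}(u).
\label{eq:sym}
\end{equation}

We will need the variation of $\log F_s$ when the phase of $\phi$ changes by a smooth odd function $\eta$. Let $X=\phi Q\tilde\phi$. The variation of $PXP$ is
\[
i[P\eta P,PXP]+i\big(P\eta QXP-PXQ\eta P\big).
\]
The commutator does not contribute to the determinant. Whenever $\|X\|<1$ we therefore have
\begin{equation}
\partial_\eta\log F_s=-i\Tr\Big[(1-PXP)^{-1}\big(P\eta QXP-PXQ\eta P\big)\Big],\qquad
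|\partial_\eta\log F_s|\le\frac{\|X\|}{1-\|X\|}\sum_j|j||\eta_j| .
\label{eq:var}
\end{equation}
The choices $\eta=2\sin k$ and $\eta=\theta_o$ give $\partial_u$ and $\partial_s$. For $u=x+iy$ we have $\|X\|\le\mu^2e^{4|y|}$, so the bound does not depend on $x$.

\subsection{Frequency dependence}

To pass to frequencies we must control $F_s$ along vertical lines. We will show that for all real $x$, $y$ and $s$,
\begin{equation}
e^{-y^2}\,|F_s(x+iy)|\le F_s(x)\,\big(1-\nu+\nu e^{-4|y|}\big)^{|y|/4},\qquad \nu=\frac{1-\mu}{1+\mu}.
\label{eq:tail}
\end{equation}

Work on two copies of the one-particle space, with $\Pi=P\oplus Q$, and define
\begin{equation}
M(u)=\begin{pmatrix}1&\phi\\ \tilde\phi&1\end{pmatrix},\qquad \mathcal M(u)=\Pi M(u)\Pi\quad\text{on }\ran\Pi .
\end{equation}
Then $\det\mathcal M(u)=F_s(u)$, and $1-\mu\le M(x)\le1+\mu$ for real $x$. Let $g=e^{iy\varepsilon}=g_+g_-$ with $g_\pm=\exp(iyz^{\pm1})$. Replacing $x$ by $x+iy$ multiplies $\phi$ by $g_+/g_-$. Comparing the four blocks, we find
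\begin{equation}
\Pi M(x)g\,\Pi=\mathcal L\,\mathcal M(x+iy)\,\mathcal R,\qquad
\mathcal L=Pg_-P\oplus Qg_+Q,\quad \mathcal R=Pg_+P\oplus Qg_-Q .
\label{eq:LR}
\end{equation}

The product $\mathcal{LR}=\Pi g\Pi$ is a contraction, and its inverse has norm at most $e^{2|y|}$. The eigenvalues of $(\Pi g\Pi)^\dagger(\Pi g\Pi)$ can therefore be written as $e^{-\chi_j}$, with
\begin{equation}
0\le\chi_j\le4|y|,\qquad \sum_j\chi_j=2y^2 .
\label{eq:chi}
\end{equation}
The sum rule is Eq.~\eqref{eq:widom} applied to both blocks.

The operator $\mathcal V=M(x)^{1/2}\Pi\mathcal M(x)^{-1/2}$ is an isometry, and $g$ is a unitary that commutes with $M(x)$. Set $\mathcal C=\mathcal V^\dagger g\mathcal V$. We insert Eq.~\eqref{eq:LR} in $\det\mathcal C^\dagger\mathcal C$ and extract the factors $\mathcal M$, each of which differs from the identity by a trace-class operator. This gives
\begin{equation}
\det\mathcal C^\dagger\mathcal C=e^{-2y^2}\,|F_s(x+iy)|^2/F_s(x)^2 .
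\label{eq:CC}
\end{equation}
For $\xi\in\ran\Pi$ and $\zeta=\mathcal M(x)^{1/2}\xi$, the quantity $\|\zeta\|^2-\|\mathcal C\zeta\|^2$ is the squared distance from $g\mathcal V\zeta$ to $\ran\mathcal V$. Thus
\[
\|\zeta\|^2-\|\mathcal C\zeta\|^2=\inf_{\xi'\in\ran\Pi}\big\|M(x)^{1/2}(g\xi-\xi')\big\|^2\ge(1-\mu)\,\|(1-\Pi)g\xi\|^2 ,
\]
while $\|\zeta\|^2\le(1+\mu)\|\xi\|^2$. By the min-max principle, the ordered eigenvalues of $1-\mathcal C^\dagger\mathcal C$ are at least $\nu(1-e^{-\chi_j})$. The function $\chi\mapsto\log(1-\nu+\nu e^{-\chi})$ is convex and vanishes at zero, so Eq.~\eqref{eq:chi} gives
\[
\det\mathcal C^\dagger\mathcal C\le\prod_j\big(1-\nu+\nu e^{-\chi_j}\big)\le\big(1-\nu+\nu e^{-4|y|}\big)^{|y|/2}.
\]
Together with Eq.~\eqref{eq:CC}, this proves Eq.~\eqref{eq:tail}.

In particular $G(t)$ decays exponentially, so $S(\omega)$ is real analytic. Since $G$ is positive definite and entire, $S\ge0$ has all exponential moments, and Eq.~\eqref{eq:G} reads
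\begin{equation}
\int\frac{d\omega}{2\pi}\,e^{u\omega}e^{-\beta_*\omega/2}S(\omega)=\mathcal Ne^{u^2}F_1(u)
\label{eq:laplace}
\end{equation}
for all complex $u$. By Eq.~\eqref{eq:tail} we may invert this transform along any vertical line. Choosing $\mathrm{Re}\,u=\omega/2$, we obtain
\begin{equation}
S(\omega)=\mathcal N\,e^{\beta_*\omega/2-\omega^2/4}\,I_1(\omega/2),\qquad
I_s(u)=\int_{-\infty}^{\infty}dy\,e^{-y^2}F_s(u+iy).
\label{eq:S}
\end{equation}

\section{Effective temperatures from FDRs}
\label{sec:fdr}

The relation $\mathrm{Im}\,R=\tanh(\omega\beta_B/2)\,C_+$ is equivalent to $S(\omega)=e^{\omega\beta_B}S(-\omega)$. Equation~\eqref{eq:sym} implies $I_s(-u)=I_{-s}(u)$. Wherever $S(\pm\omega)\neq0$ we thus have the exact formula
\begin{equation}
\beta_B(\omega)=\frac1{T_B(\omega)}=\beta_*+\frac1\omega\log\frac{I_1(\omega/2)}{I_{-1}(\omega/2)} .
\label{eq:exact}
\end{equation}
The two integrals differ only in the sign of $\theta_o$. For a Gibbs state they coincide, and the FDT is recovered.

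\subsection{High frequencies}

We will show that for every GGE of the class \eqref{eq:class},
\begin{equation}
\beta_B(\omega)=\beta_*+\frac{A}{|\omega|}+o\Big(\frac1{|\omega|}\Big),\qquad
A=\frac1\pi\int_{-\pi/2}^{\pi/2}dk\;\theta_o'(k)\log\big[1-m(k)^2\big],
\label{eq:high}
\end{equation}
as $|\omega|\to\infty$. Since $\beta_B$ is even, it is enough to take real $u\to+\infty$.

The operator $e^{2iu\sin k}Qe^{-2iu\sin k}$ is the negative spectral projector of $-iu^{-1}\partial_k-2\cos k$. The latter converges to $-2\cos k$ on smooth functions, which form a common core, and hence in the strong resolvent sense. Zero is not an eigenvalue of the limit, so the projectors converge strongly~\cite{reed}. It follows that $X$ converges strongly to the function $w$ that equals $m^2$ for $|k|<\pi/2$ and vanishes elsewhere. This function is Lipschitz, because $m(\pm\pi/2)=0$.

Since $\|X\|\le\mu^2$ and $P\eta Q$ and $Q\eta P$ are trace class, we can pass to the limit in Eq.~\eqref{eq:var}. With the notation $\mathsf T(g)=PgP$,
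\[
\partial_\eta\log F_s\longrightarrow-i\sum_{r\ge1}\Tr\Big(\mathsf T(w)^{r-1}[\mathsf T(w),\mathsf T(\eta)]\Big)
=-i\sum_{r\ge1}\frac1r\Tr\big[\mathsf T(w)^r,\mathsf T(\eta)\big].
\]
The operator $PwQ$ is Hilbert-Schmidt, so $\mathsf T(w)^r-\mathsf T(w^r)$ is trace class and does not contribute to the trace of the commutator. Moreover,
\[
\Tr[\mathsf T(g),\mathsf T(\eta)]=\sum_jj\eta_jg_{-j}=-i\int\frac{dk}{2\pi}\,\eta'g .
\]
Summing over $r$ gives
\begin{equation}
\lim_{u\to+\infty}\partial_\eta\log F_s(u)=\int_{-\pi/2}^{\pi/2}\frac{dk}{2\pi}\,\eta'\log(1-m^2),
\label{eq:limit}
\end{equation}
independently of $s$.

We use this limit twice. First take $\eta=\theta_o$ and integrate over $-1\le s\le1$. The bound in Eq.~\eqref{eq:var} allows dominated convergence, and we get $F_1(u)/F_{-1}(u)\to e^A$.

Next take $\eta=2\sin k$, and call the limit $-\Gamma$. For real $v$ we get $F_s(u+v)/F_s(u)\to e^{-\Gamma v}$. By Eqs.~\eqref{eq:var} and \eqref{eq:tail}, these entire functions of $v$ are locally bounded, uniformly in $u$. Vitali's theorem extends the convergence to complex $v$. Dominated convergence, with the majorant \eqref{eq:tail}, then gives
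\[
I_s(u)/F_s(u)\longrightarrow\sqrt\pi\,e^{-\Gamma^2/4}.
\]
This positive constant is the same for $s=\pm1$. Hence $I_1/I_{-1}\to e^A$, which proves Eq.~\eqref{eq:high}. It also shows that the analytic function $S$ has at most finitely many real zeros.

For the ground-state quench, an integration by parts gives
\[
\beta_*=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{4\sin^2k}{E}.
\]
In terms of the complete elliptic integrals of modulus $\kappa$, the limiting temperature is
\begin{equation}
T_B(\infty)=\frac{\pi}{2\sqrt{\Delta^2+4}\,\big[\mathbf K(\kappa)-\mathbf E(\kappa)\big]},\qquad \kappa=\frac{2}{\sqrt{\Delta^2+4}} .
\label{eq:elliptic}
\end{equation}
This holds for every $\Delta>0$, including weak quenches whose GGE is far from a Gibbs form.

\subsection{Local and non-local operators at strong entanglement}
\label{sec:strong}

We now specialize to Eq.~\eqref{eq:m} and put $\Lambda=\max(\Delta,T)$. We will show that there are absolute constants $\Lambda_0$ and $C$ such that, for $\Lambda\ge\Lambda_0$ and all real $\omega$, $S(\omega)>0$ and
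\begin{equation}
\Big|\beta_B(\omega)-\beta_*+\beta_*^2\lambda_3\Psi(\omega)\Big|\le\frac{C\,\Lambda^{-7}}{1+|\omega|}.
\label{eq:strong}
\end{equation}
Here $\beta_*^2\lambda_3=O(\Lambda^{-5})$, and the profile $\Psi$ has no parameters:
\begin{align}
\Psi(\omega)&=\frac1{\pi^2}\int_{-1}^1\!\int_{-1}^1d\xi\,d\xi'\;W(\xi,\xi')\,e^{(\xi-\xi')^2}\,\frac{\sin\omega(\xi-\xi')}{\omega(\xi-\xi')},\label{eq:Psi}\\
W(\xi,\xi')&=\sqrt{1-\xi^2}\sqrt{1-\xi'^2}\,\big[3-4(\xi^2+\xi\xi'+\xi'^2)\big].\nonumber
\end{align}

We start with the size of the various terms. For $T>0$, the partial fraction expansion of the hyperbolic tangent gives
\begin{equation}
m=4T\varepsilon\sum_{r\ge0}\frac1{\varepsilon^2+\Delta^2+\pi^2T^2(2r+1)^2},\qquad
\frac m\varepsilon\Big|_{\varepsilon=0}=\frac{\tanh(\Delta/2T)}{\Delta}\le\frac1\Lambda .
\label{eq:poles}
\end{equation}
Hence $\mu\le2/\Lambda$, and $|m|\le1/2$ in the complex disk $|\varepsilon|\le\Lambda/4$. The same bounds hold at $T=0$. The functions $\lambda$ and $\ell$ are analytic and bounded in this disk, so $\lambda_j$ and $\ell_j$ are $O[(8/\Lambda)^j]$ for $\Lambda\geq16$. In particular,
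\begin{equation}
m=\beta_*\cos k+O(\Lambda^{-3}),\quad \theta_e=O(\Lambda^{-2}),\quad
\sum_{j\ge3}j|\lambda_j|=O(\Lambda^{-3}),\quad \sum_{j\ge5}j|\lambda_j|=O(\Lambda^{-5}).
\label{eq:sizes}
\end{equation}
All estimates below are uniform in $x\in\mathbb R$ and $|s|\le1$.

Let $Y=\frac14\log\Lambda$. For $|y|\le Y$ we have $\|X\|\le4\Lambda^{-2}e^{4|y|}\le4/\Lambda$. Integrating Eq.~\eqref{eq:var} in $s$ and in $y$ gives
\begin{equation}
F_s(x+iy)=F_0(x)\big[1+O(\Lambda^{-2}e^{4|y|})\big].
\label{eq:central}
\end{equation}
In the trace that gives $\partial_s\log F_s$ we now make three replacements. We replace the resolvent by $1$, the function $\eta=\theta_o$ by $\lambda_3\sin3k$, and the factors $m\,e^{\pm i(\theta_e+s\theta_o)}$ by $\beta_*\cos k$. By Eq.~\eqref{eq:sizes}, each replacement costs $O(\Lambda^{-7}e^{8|y|})$. What remains is $-\partial_s\Tr P\phi Q\tilde\phi P$ at $s=0$ for the simplified symbol
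\[
\phi=\beta_*\cos k\;e^{i(2u\sin k+s\lambda_3\sin3k)}.
\]

This trace equals $\sum_{j\ge1}j\phi_j\tilde\phi_{-j}$. Expanding in Fourier modes, one checks that it can be written as
\[
\frac12\iint\frac{dk\,dk'}{(2\pi)^2}\,\frac{[\phi(k)-\phi(k')][\tilde\phi(k)-\tilde\phi(k')]}{4\sin^2\frac{k-k'}2}
-\frac i2\int\frac{dk}{2\pi}\,\phi'\tilde\phi .
\]
The second term does not depend on $s$, because $\int\cos^2k\cos3k\,dk=0$. The derivative of the first term is $\beta_*^2\lambda_3J(u)$, where
\begin{align}
J(u)&=\iint\frac{dk\,dk'}{(2\pi)^2}\,\frac{\cos k\cos k'\,(\sin3k-\sin3k')}{4\sin^2\frac{k-k'}2}\,\sin\big[2u(\sin k-\sin k')\big]\nonumber\\
&=\frac1{2\pi^2}\int_{-1}^1\!\int_{-1}^1d\xi\,d\xi'\;W(\xi,\xi')\,\frac{\sin2u(\xi-\xi')}{\xi-\xi'} .
\label{eq:J}
\end{align}
In the second line we put $\xi=\sin k$ and $\xi'=\sin k'$, and we summed over the four signs of the two cosines with the identity
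\[
\sum_{\text{signs}}\frac{\mathrm{sgn}(\cos k\cos k')}{4\sin^2\frac{k-k'}2}=\frac{2\sqrt{1-\xi^2}\sqrt{1-\xi'^2}}{(\xi-\xi')^2}.
\]
We have thus found, for $|y|\le Y$,
\begin{equation}
\partial_s\log F_s(x+iy)=-\beta_*^2\lambda_3J(x+iy)+O(\Lambda^{-7}e^{8|y|}).
\label{eq:ds}
\end{equation}
The trace-norm bound used in Eq.~\eqref{eq:var} also shows that $J(x+iy)=O(e^{4|y|})$ for all $y$.

For $|y|\ge Y$, Eq.~\eqref{eq:tail} gives
\[
e^{-y^2}|F_s(x+iy)|\le2F_0(x)\,(5/\Lambda)^{|y|/4}.
\]
The integral over this region is smaller than $F_0(x)$ times any power of $1/\Lambda$, even after multiplication by $e^{2|y|}$.

We can therefore evaluate $I_s$ in the whole strip $u=x+iv$, $|v|\le1$. There $I_s(u)=\int dy\,e^{-(y-v)^2}F_s(x+iy)$ is analytic in $u$. Equations~\eqref{eq:central} and \eqref{eq:ds} give
\begin{align*}
I_{\pm1}(u)&=\sqrt\pi F_0(x)\big[1+O(\Lambda^{-2})\big],\\
I_1(u)-I_{-1}(u)&=F_0(x)\Big[-2\beta_*^2\lambda_3\int dy\,e^{-y^2}J(u+iy)+O(\Lambda^{-7})\Big].
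\end{align*}
The first line shows that $S>0$. The Gaussian integral in the second line multiplies the integrand of Eq.~\eqref{eq:J} by $\sqrt\pi\,e^{(\xi-\xi')^2}$, so it equals $\sqrt\pi\,u\Psi(2u)$. Hence
\[
\log\frac{I_1(u)}{I_{-1}(u)}+2\beta_*^2\lambda_3\,u\Psi(2u)=O(\Lambda^{-7})
\]
throughout the strip. The left side is odd and analytic, so the Schwarz lemma bounds it by $O(\Lambda^{-7})\min(|u|,1)$. Dividing by $\omega=2u$ proves Eq.~\eqref{eq:strong}.

At $T=0$ we have
\[
\beta_*=\frac2\Delta-\frac1{\Delta^{3}}+\frac3{2\Delta^{5}}+O(\Delta^{-7}),\qquad \lambda_3=-\frac1{3\Delta^3}+O(\Delta^{-5}).
\]
Therefore, uniformly in $\omega$,
\begin{equation}
T_B(\omega)=\frac\Delta2+\frac1{4\Delta}-\frac{3+4\Psi(\omega)}{12\,\Delta^3}+O(\Delta^{-5}).
\label{eq:TB}
\end{equation}
Dirichlet's integral gives $\Psi(\omega)\sim4/(5\pi|\omega|)$ at large $|\omega|$. The profile is thus not constant, and the order $\Delta^{-3}$ of the frequency dependence is sharp. This tail agrees with Eq.~\eqref{eq:high}, which gives $A=16/(15\pi\Delta^5)+O(\Delta^{-7})$.

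Let us compare with the local operators at $T=0$. For the fermion field the known result~\cite{BI} is
\begin{equation}
T_f(\omega)=\frac{\omega}{2\arsinh(\omega/\Delta)}=\frac\Delta2+\frac{\omega^2}{12\Delta}+O(\Delta^{-3}),\qquad|\omega|<2 .
\end{equation}
For the density, Wick's theorem expresses the spectral function as an integral of $n(\varepsilon)[1-n(\varepsilon')]$ over pairs of modes with $\varepsilon'-\varepsilon=\omega$. The ratio $S(-\omega)/S(\omega)$ is then the average of $e^{\lambda(\varepsilon)-\lambda(\varepsilon')}$ over these pairs, and expanding it gives
\begin{equation}
T_n(\omega)=\frac\Delta2+\frac{\langle\varepsilon^2+\varepsilon\varepsilon'+\varepsilon'^2\rangle_\omega}{12\Delta}+O(\Delta^{-3}),\qquad0<|\omega|<4 .
\end{equation}
The last average has weight $[(4-\varepsilon^2)(4-\varepsilon'^2)]^{-1/2}$. It tends to $12$ as $\omega\to0$ and to $4$ as $|\omega|\to4$.

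Both local temperatures therefore vary with frequency at order $1/\Delta$, while $T_B$ varies only at order $1/\Delta^3$. Equation~\eqref{eq:TB} also shows that $\sup_\omega|T_B(\omega)-\Delta/2|\to0$ as $\Delta\to\infty$. This contradicts the conclusion drawn in Ref.~\onlinecite{BI}, which rested on data at a finite waiting time $t_0=100$ and in a finite time window. We have not repeated that computation, and we do not identify the source of the difference.

\subsection{Absence of strict thermalization}
\label{sec:rigid}

Since $T_B$ is so flat, one may ask whether it is exactly constant in some non-thermal state. We will show that it is not: if a GGE of the class \eqref{eq:class} satisfies $S(\omega)=e^{\beta\omega}S(-\omega)$ on an interval, then $\lambda=\beta\varepsilon$.

By analyticity the relation holds for all $\omega$, and Eq.~\eqref{eq:high} forces $\beta=\beta_*$. Equations~\eqref{eq:laplace} and \eqref{eq:sym} then give $F_1=F_{-1}$. We assume $m\not\equiv0$, since otherwise there is nothing to prove. Our aim is to show that the function $F_s(u)$ determines the symbol $\phi$ up to a sign. The equations that appear below belong to the Toda and Ablowitz-Ladik structure known for equilibrium correlations~\cite{perk,iiks}. We derive what we need directly.

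Let $u$ be real, so that $\phi$ has real Fourier coefficients. Call $(a,v;p,q)$ a \emph{solution} if
\begin{equation}
p=a+\phi v,\qquad q=\tilde\phi a+v,
\label{eq:sol}
\end{equation}
where $a$ and $q$ have only modes $j\ge0$, and $v$ and $p$ have only modes $j\le0$. A solution with $v_0=p_0=0$ obeys $\mathcal M(a,v)=0$ and so vanishes. Solutions are therefore determined by $(v_0,p_0)$.

From now on, $\mathbf y=(a,v;p,q)$ is the solution with $(a,v)=\mathcal M^{-1}(1,0)$. Its components are smooth functions with real Fourier coefficients, which are real analytic in $u$. It has $v_0=0$ and $p_0=1$, and $a_0>0$ because $\mathcal M$ is positive. Its reflection $\tilde{\mathbf y}=(\tilde v,\tilde a;\tilde q,\tilde p)$ is a second solution. The zero modes of the two are $(a_0,0;1,q_0)$ and $(0,a_0;q_0,1)$, so they form a basis.

We first show that $q_0=0$. Let $d=\exp(-\ell_0-2\sum_{j\ge1}\ell_jz^j)$. Then
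\[
d\tilde d=1-m^2,\qquad d(-z)=d(z),\qquad \tilde d/d=e^{2i\theta_e},
\]
and consequently $\phi(-z)=-\tilde\phi\,\tilde d/d$. Solving Eq.~\eqref{eq:sol} for $a$ and $v$ and reflecting, we get
\[
\tilde d\,\tilde a=\frac{\tilde p}{d}+\phi(-z)\frac{\tilde q}{\tilde d},\qquad
d\,\tilde v=\tilde\phi(-z)\frac{\tilde p}{d}+\frac{\tilde q}{\tilde d}.
\]
Hence $(\tilde p/d,\tilde q/\tilde d;\tilde d\tilde a,d\tilde v)$, evaluated at $-z$, is a solution. Its zero modes are $(1/d_0,q_0/d_0;d_0a_0,0)$. The first two show that it equals $(\mathbf y+q_0\tilde{\mathbf y})/(d_0a_0)$. The fourth then gives $2q_0=0$.

Next we differentiate in $u$, which we denote by a dot. With $\zeta=z-z^{-1}$ we have $\dot\phi=\zeta\phi$. Since $v_0=q_0=0$, the quadruple $(\dot a,\dot v+\zeta v;\dot p,\dot q+\zeta q)$ is again a solution. Its second and third zero modes are $v_{-1}$ and $0$. It therefore equals $-\alpha\tilde{\mathbf y}$, where $\alpha=-v_{-1}/a_0$:
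\begin{equation}
\dot a=-\alpha\tilde v,\qquad \dot v+\zeta v=-\alpha\tilde a,\qquad
\dot p=-\alpha\tilde q,\qquad \dot q+\zeta q=-\alpha\tilde p .
\label{eq:ZS}
\end{equation}
The zero mode of the last equation gives $q_1=\alpha$. The third equation then gives $\dot p_{-1}=-\alpha^2$.

Now put $i\eta=\zeta$ in Eq.~\eqref{eq:var}. In the site basis, $P\zeta Q=|0\rangle\langle-1|$ and $Q\zeta P=-|{-1}\rangle\langle0|$. We also have $a=(1-PXP)^{-1}1$ and $Xa=-\phi v$. It follows that $\partial_u\log F_s=2p_{-1}$, and thus
\begin{equation}
\partial_u^2\log F_s=-2\alpha^2 .
\label{eq:toda}
\end{equation}
As $\alpha$ is real analytic, $F_s$ determines it up to an overall sign. This is the sign that changes under $\phi\to-\phi$.

It remains to recover $\phi$ from $\alpha$. By Eq.~\eqref{eq:ZS}, the power series $r=\tilde v/a=\sum_{j\ge1}r_jz^j$ obeys $\dot r=\zeta r-\alpha+\alpha r^2$. In components,
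\begin{equation}
r_1=-\alpha,\qquad r_{j+1}=r_{j-1}-\dot r_j+\alpha\,(r^2)_j\quad(j\ge1),
\end{equation}
with $r_0=0$. Hence $\alpha$ determines $r$.

By Eq.~\eqref{eq:sol}, $a\tilde a-v\tilde v=\tilde ap-v\tilde q$. The right side has only modes $j\le0$, and the left side is invariant under reflection. Both are therefore constant, and $|a|^2-|v|^2=a_0>0$ on the circle. This argument also applies when $\phi$ is multiplied by a number in $[0,1]$. So $a$ can be deformed continuously to $1$ without vanishing on the circle, and it has no zeros in the closed disk.

It follows that $a/\sqrt{a_0}$ is the unique zero-free analytic function that has boundary modulus $(1-|r|^2)^{-1/2}$ and is positive at the origin. Its value there is $\sqrt{a_0}$. Thus $r$ determines $a$, and then also $v$. Since $q/a$ has only modes $j\ge0$, Eq.~\eqref{eq:sol} gives $Q\tilde\phi=-Q(v/a)$. This fixes $\phi_j(u)$ for all $j\ge1$. The relation $\phi_{j-1}=\dot\phi_j+\phi_{j+1}$ fixes the remaining coefficients.

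The equality $F_1=F_{-1}$ therefore implies $me^{i\theta_o}=\pm me^{-i\theta_o}$. The zeros of $m$ are isolated and $\theta_o(0)=0$, so by continuity $\theta_o\equiv0$. This is the claim.

The superlattice quench never gives a Gibbs state for $\Delta>0$. At $T=0$ the function $m(\varepsilon)$ has branch points. At $T>0$ the squares of its poles, Eq.~\eqref{eq:poles}, are not in the ratios $1:9:25:\cdots$ required by $\tanh(\beta\varepsilon/2)$. Hence $T_B(\omega)$ is not constant on any interval, for any $\Delta>0$ and $T\ge0$.

\section{Summary}
\label{sec:summary}

We have obtained the FDR temperature of the hard-core boson field in the stationary state of the superlattice quench. It is close to $1/\beta_*$, where $\beta_*$ is the first harmonic of the Lagrange multipliers. This value is reached at high frequency for every quench, and it is approached uniformly at all frequencies when the eigenmode entanglement is strong.

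The representation \eqref{eq:G} explains why the approach is so fast. The higher harmonics of $\lambda$, which are of order $\Delta^{-3}$, break detailed balance only through a phase, and this phase enters a determinant that is already quadratic in $m=O(\Delta^{-1})$. The FDRs of the local operators see the same harmonics without this suppression. Even so, the non-local autocorrelation obeys the FDT exactly only in a Gibbs state.

Our derivation uses particle-hole symmetry and concerns the on-site correlator at infinite waiting time. Other fillings, finite distances and the corrections at finite $t_0$ are not covered.

\end{document}
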